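\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}[1]{\mathbf{L}^{#1}}
\newcommand{\CC}[1]{\mathbf{C}^{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Renewal Equations with Local and Singular Interactions:\\
a Sharp Condition for Well Posedness in $\LL1$}
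\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study systems of renewal equations whose source and boundary
terms may contain quadratic interactions with singular kernels, local mass
action included. The Initial--Boundary Value Problem is well posed in $\LL1$
for all the nonlinearities governed by a given kernel if and only if freely
transported integrable populations have finite total interaction. This
extends a theorem of Colombo, Garavello, Marcellini and Rossi. For
interactions that are local in one variable and involve species with
different speeds, positivity and mass control yield global solutions for all
non negative $\LL1$ data. Without the condition on the speeds this is false,
even for bounded data: we construct a mass conserving quadratic system on the
line, with constant coefficients, that blows up in finite time.
\end{abstract}

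\section{Introduction}

A structured population of $k$ species is commonly modeled by densities
$u^1,\ldots,u^k$ that depend on time and on a variable
$x\in\X=\R_+^m\times\R^n$ collecting age, size, position or traits. They
evolve according to the Initial--Boundary Value Problem (IBVP)
\begin{equation}\label{eq:1}
\left\{\begin{array}{ll}
\partial_t u^h+\diver_x\bigl(v^h(t,x)\,u^h\bigr)
   =g^h\bigl(t,x,u(t,x),u(t)\bigr) & x\in\X\\[2pt]
u^h(t,\xi)=u_b^h\bigl(t,\xi,u(t)\bigr) & \xi\in\partial\X\\[2pt]
u^h(0,x)=u_o^h(x) & x\in\X
\end{array}\right.\qquad h=1,\ldots,k,
\end{equation}
in which the argument $u(t)$ stands for a non local dependence on the whole
profile at time $t$.

Colombo, Garavello, Marcellini and Rossi~\cite[Theorem~2.2]{CGMR} proved
local existence in $\LL1$ for~\eqref{eq:1}, uniqueness of bounded solutions
and Lipschitz dependence on $u_o$. Their assumptions make the source and
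boundary terms Lipschitz continuous on bounded subsets of $\LL1$. Thus a term
$u^j(x)\int K(x,x')\,u^l(x')\dd x'$ is allowed only when $K$ is bounded.
Bounded kernels are also assumed in the recent work~\cite{YWL}, where the
data are bounded and the velocities depend on the solution. This leaves out
the mass action law $u^ju^l$, encounters between individuals of equal size,
and contact kernels that are singular at zero distance. Such terms do not
even map $\LL1$ into itself.

\smallskip

We determine exactly which kernels can be allowed. The condition, called
\textbf{(K)} below, is that integrable populations which are merely
transported have finite total interaction. Under \textbf{(K)}, in any
dimension and for data of any size, Theorem~\ref{thm:main} gives local
existence, uniqueness among all solutions, a continuation criterion and
Lipschitz stability. The result in~\cite{CGMR} is contained in the case of
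the zero kernel. Conversely, if \textbf{(K)} fails then so does well
posedness (Theorem~\ref{thm:nec}), already for the simplest epidemic model
(Proposition~\ref{prop:SI}).

With singular kernels, a bound on the total mass does not by itself allow to
continue a solution, since mass might concentrate. Theorem~\ref{thm:global}
excludes this for interactions that are local in one variable, provided the
interacting species have different speeds in that variable. One may hope that
the proviso is unnecessary for bounded data, because in reaction--diffusion
systems positivity, mass control and quadratic growth do imply global
existence~\cite{FMT}. Theorem~\ref{thm:blow} shows that the analogous
statement for transport is false, even on the line and with constant
coefficients.

\smallskip

The closest results on local products belong to discrete kinetic theory on
the line. For constant speeds, Tartar~\cite{Tartar80} solved the Cauchy
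problem in $\LL1$, globally for small data, when only species with different
speeds are multiplied. The domination of solutions by free waves, on which
our fixed point argument rests, is his idea. For the $\LL1$ stability of such
systems see Ha and Tzavaras~\cite{HT}. The large data theorems
in~\cite{Beale,Bony,Tartar76} use the conservation of momentum or an entropy,
which population models usually lack. Our global estimate is based on Bony's
functional~\cite{Bony}, with an exponential weight that absorbs the
production of momentum.

\smallskip

Section~\ref{sec:res} states the results and Section~\ref{sec:app} applies
them to two models. All proofs are collected in Section~\ref{sec:proofs}.

\section{Assumptions, Definitions and Results}\label{sec:res}

Let $d=m+n\ge1$ and $I=[0,T]$. To work on $\R_+$, apply the results for every
$T$. We write $\norm{w}=\sum_h\int|w^h|$. Absolute values, positive parts and
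inequalities of vectors are taken componentwise. If $m=0$, all boundary terms
are omitted. On the velocities we assume:
\begin{description}
\item[(V)] $v^h\in(\CC1\cap\LL\infty)(I\times\X;\R^d)$, and $v^h_i>0$ on the
face $\{x_i=0\}$, for $h=1,\ldots,k$ and $i=1,\ldots,m$.
\end{description}
On that face we set $\omega^h=v^h_i$. For $w\in\LL1(\X;\R^k)$, we shorten
$g^h(t,x,w(x),w)$ to $g^h(t,x,w)$ and gather sources and inflows in
\[
F(t,w)=\Bigl(\bigl(g^h(t,\cdot,w)\bigr)_h\,,\;
\bigl(\omega^h(t,\cdot)\,u_b^h(t,\cdot,w)\bigr)_h\Bigr).
\]
The components of $F(t,w)$ are measurable functions on $\X$ and on
$\partial\X$, and $\norm{F(t,w)}\in[0,+\infty]$ is the sum of their $\LL1$
norms. We always assume that $F(t,u(t))$ is jointly measurable in time and
space whenever $u\in\CC0(I;\LL1)$.

We use the semi--entropy solutions of~\cite{CGMR}, which go back
to~\cite{Martin,Vovelle}. Below, $\sgn^+=\chi_{]0,+\infty[}$ and
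$\sgn^-=-\chi_{]-\infty,0[}$.

\begin{definition}\label{def:sol}
A \emph{solution} to~\eqref{eq:1} on $[0,\tau]$ is a map
$u\in\CC0([0,\tau];\LL1(\X;\R^k))$ with
$\int_0^\tau\norm{F(t,u(t))}\dd t<+\infty$ such that, setting
$G^h=g^h(t,x,u(t))$ and $b^h=u^h_b(t,\xi,u(t))$,
\begin{equation}\label{eq:ent}
\begin{split}
&\int_0^\tau\!\!\int_\X\Bigl[(u^h-c)^\pm
 (\partial_t\varphi+v^h\cdot\nabla\varphi)
 +\sgn^\pm(u^h-c)\,(G^h-c\diver_x v^h)\,\varphi\Bigr]\dd x\dd t\\
&\qquad+\int_\X(u_o^h-c)^\pm\varphi(0,x)\dd x
 +\|v^h\|_{\LL\infty}\int_0^\tau\!\!\int_{\partial\X}
 (b^h-c)^\pm\varphi\dd\xi\dd t\ge0
\end{split}
\end{equation}
for all $h$, $c\in\R$ and
$\varphi\in\mathbf{C}^1_c(\left]-\infty,\tau\right[\times\R^d;\R_+)$.
A solution on $[0,T_*[$ is a solution on $[0,\tau]$ for every $\tau<T_*$.
\end{definition}

In the setting of~\cite{CGMR} the integrability of $F(t,u(t))$ is automatic,
so that the two definitions agree.

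A \emph{free wave} is a solution $z$ on $I$ corresponding to $g=0$ and to
prescribed non negative initial and boundary data. Its \emph{mass} is
$[z]=\norm{z(T)}=\max_{t\in I}\norm{z(t)}$.

\begin{definition}\label{def:ker}
A \emph{kernel} is a family $\Lambda=(\Lambda_{jl})_{j,l=1}^k$ of non
negative Radon measures on $\X\times\X$ such that
$\Lambda_{lj}(A\times A')=\Lambda_{jl}(A'\times A)$ and, for every compact
$K$, there is $c_K$ with $\Lambda_{jl}(A\times K)\le c_K|A|$ for all Borel
sets $A$. Its \emph{interaction form} is
\[
\B(w,w')=\sum_{j,l}\iint|w^j(x)|\,|w'^{\,l}(x')|\dd\Lambda_{jl}(x,x')
\in[0,+\infty].
\]
\end{definition}

The form $\B$ is symmetric and does not depend on the representatives of $w$
and $w'$. For instance, Lebesgue measure carried on the diagonal $x=x'$ gives
the term $\int|w^j|\,|w'^{\,l}|\dd x$.

\begin{theorem}\label{thm:main}
Let \textbf{\upshape(V)} hold and let $\Lambda$ be a kernel such that:
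\begin{description}
\item[(K)] $\int_0^T\B(z(t),z(t))\dd t<+\infty$ for every free wave $z$.
\item[(G)] $\int_0^T\norm{F(t,0)}\dd t<+\infty$ and for every $R$ there is
$C_R$ such that, for $t\in I$ and $\norm{w},\norm{w'}\le R$,
\[
\norm{F(t,w)-F(t,w')}\le
C_R\Bigl(\norm{w-w'}+\B\bigl(|w|+|w'|,\,w-w'\bigr)\Bigr).
\]
\end{description}
Then, for every $u_o\in\LL1(\X;\R^k)$:
\begin{description}
\item[(WP.1)] Problem~\eqref{eq:1} has a solution $u$, defined either on $I$
or on an interval $[0,T_*[$ with $0<T_*\le T$ and
\begin{equation}\label{eq:crit}
\sup_{t<T_*}\norm{u(t)}+\int_0^{T_*}\B(u(t),u(t))\dd t=+\infty .
\end{equation}
\item[(WP.2)] Every solution with datum $u_o$, bounded or not, is a
restriction of $u$.
\item[(WP.3)] If $u$ is defined on $[0,\tau]$, there are $r,\mathcal L>0$
with the following property. Call $(\hat u_o,\hat F)$ \emph{close} to
$(u_o,F)$ if $\hat F$ satisfies \textbf{\upshape(G)} with the same $\Lambda$
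and $C_R$, and
\[
\norm{\hat u_o-u_o}+\int_0^\tau\|\hat F(t,u(t))-F(t,u(t))\|\dd t\le r .
\]
If $(\hat u_o,\hat F)$ and $(\check u_o,\check F)$ are close to $(u_o,F)$,
then the corresponding solutions are defined on $[0,\tau]$ and
\[
\max_{t\le\tau}\norm{\hat u(t)-\check u(t)}\le\mathcal L
\left(\norm{\hat u_o-\check u_o}
+\int_0^\tau\|\hat F(t,\check u(t))-\check F(t,\check u(t))\|\dd t\right).
\]
\end{description}
\end{theorem}

Assumptions (P), (Q) and (BD) of~\cite{CGMR} imply \textbf{(G)} with
$\Lambda=0$, and then \textbf{(K)} is void. The bound on $\diver_xv$ required
there is not needed. For a general kernel, \textbf{(K)} cannot be weakened.

\begin{theorem}\label{thm:nec}
Let \textbf{\upshape(V)} hold and let $\Lambda$ be a kernel that violates
\textbf{\upshape(K)}. Then there is a source $g$, vanishing at $w=0$ and
satisfying \textbf{\upshape(G)}, such that~\eqref{eq:1} has no solution on
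$I$ for suitable arbitrarily small initial and boundary data. Thus
\textbf{\upshape(WP.3)} fails at $u=0$. If $v$ does not depend on $t$, the
data can be chosen so that there is no solution on any interval $[0,\tau]$,
$\tau>0$.
\end{theorem}

The sign of the solution is preserved under the usual condition.

\begin{corollary}\label{cor:pos}
In Theorem~\ref{thm:main}, assume also that for all $h$ and all $w\ge0$ one
has $u_b^h(t,\cdot,w)\ge0$, and $g^h(t,\cdot,w)\ge0$ a.e.\ on $\{w^h=0\}$. If
$u_o\ge0$, then $u\ge0$.
\end{corollary}

\subsection{Admissible Kernels}

Condition \textbf{(K)} can be checked one pair of species at a time. Call
$\Lambda_{jl}$ \emph{admissible} if its contribution to the integral in
\textbf{(K)} is finite for every free wave. Write $x=(a,y)$ with $a=x_1$, and
$\av{f}(a)=\int f(a,y)\dd y$. If $d=1$, then $\av f=f$. The pair $(j,l)$ is
\emph{transversal} if, for some $\gamma>0$,
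\begin{equation}\label{eq:trans}
|v_1^j(t,a,y)-v_1^l(t,a,y')|\ge\gamma\qquad\text{for all }t,a,y,y'.
\end{equation}

\begin{proposition}\label{prop:ker}
Let \textbf{\upshape(V)} hold. Describe $\Lambda_{jl}$ through the value of
$\iint f(x)f'(x')\dd\Lambda_{jl}$ for $f,f'\ge0$.
\begin{enumerate}
\item The measure given by $\int\av f\av{f'}\dd a$ is admissible if $(j,l)$
is transversal.
\item The measure given by $\int ff'\dd x$ is admissible if and only if $d=1$
and $(j,l)$ is transversal.
\item Let $\X=\R^d$, let $v^j,v^l$ be constant and let $\mu$ be a finite non
negative measure. The measure given by $\int f\,(\mu*f')\dd x$ is admissible
if and only if the image $\mu_T$ of $\mathrm{d}t\otimes\mu$ under
$I\times\R^d\ni(t,\xi)\mapsto\xi-t(v^j-v^l)$ has a bounded density.
\end{enumerate}
\end{proposition}

Hence, for $d=1$, Theorem~\ref{thm:main} covers local sources such that
$|\partial g/\partial u^l|\le C(1+\sum_j|u^j|)$, the sum being over the $j$
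transversal to $l$. For $d\ge2$ it cannot be extended to a class containing
all the sources of the form $|u^j|\,|u^l|$. By item~3, the density
$|\xi|^{-\alpha}\chi_{\{|\xi|\le1\}}$, with $0<\alpha<d$, is admissible
exactly when $\alpha<1$ and $v^j\ne v^l$.

\subsection{Global Existence and Blow Up}

Let $\PP$ be a symmetric set of pairs of indices, and consider the form
\begin{equation}\label{eq:BP}
\B(w,w')=\sum_{(j,l)\in\PP}\int\av{|w^j|}\,\av{|w'^{\,l}|}\dd a .
\end{equation}

\begin{theorem}\label{thm:global}
Let \textbf{\upshape(V)} hold, let \textbf{\upshape(G)} hold with the
form~\eqref{eq:BP}, and let all pairs in $\PP$ be transversal. If
$\PP\ne\emptyset$, let $\partial_tv_1^h+v^h\cdot\nabla v_1^h$ be bounded for
every $h$. Assume that, for all $w\ge0$:
\begin{description}
\item[(G+)] $u^h_b(t,\xi,w)\ge0$ and, if $\norm w\le R$,
\[
g^h(t,x,w)\ge-C_R\,w^h(x)\Bigl(1+\sum_{l\colon(h,l)\in\PP}\av{w^l}(a)\Bigr).
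\]
\item[(M)] $\bigl\|\bigl(\sum_hg^h(t,\cdot,w)\bigr)^+\bigr\|_{\LL1}
+\sum_h\|\omega^hu_b^h(t,\cdot,w)\|_{\LL1}\le B(t)\,(1+\norm w)$, for a fixed
$B\in\LL1(I)$.
\end{description}
Then, for every $u_o\in\LL1(\X;\R_+^k)$, the solution to~\eqref{eq:1} is non
negative and defined on all of $I$. Moreover, $\int_0^T\B(u,u)\dd t$ is
bounded by a constant that depends on $u_o$ only through $\norm{u_o}$.
\end{theorem}

The case $\PP=\emptyset$ contains~\cite[Corollary~2.4]{CGMR}. The system in
the next statement meets all the assumptions of Theorem~\ref{thm:global},
with $\PP$ the set of all pairs, except transversality.

\begin{theorem}\label{thm:blow}
Let $\X=\R$ and $k=16$. There are constant speeds $v^h\in\{-1,0,1\}$,
homogeneous quadratic polynomials $g^h=g^h(u)$ with
\[
\sum_hg^h(u)=0\qquad\text{and}\qquad
g^h(u)\ge-C\,u^h\sum_lu^l\quad\text{for }u\in\R_+^k,
\]
and a bounded, compactly supported $u_o\ge0$, such that~\eqref{eq:1} has no
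non negative solution on $[0,1]$. In particular, the local bounded solution
blows up in $\LL\infty$ in finite time.
\end{theorem}

We do not know whether an analogue of Theorem~\ref{thm:global} holds for
every kernel satisfying \textbf{(K)}.

\section{Sample Applications}\label{sec:app}

\subsection{An Epidemic with a Singular Contact Kernel}

Given a kernel, let $\K_{jl}f$ be the density of the measure
$A\mapsto\iint_{A\times\X}f(x')\dd\Lambda_{jl}$. By Definition~\ref{def:ker},
$\K_{jl}$ is positive and continuous from $\LL1$ to $\LL1_{\rm loc}$. Take
$k=2$ and $\Lambda_{11}=\Lambda_{22}=0$. Susceptible individuals $u^1$ and
infective individuals $u^2$ obey
\begin{equation}\label{eq:SI}
\left\{\begin{array}{l}
\partial_tu^1+\diver_x(v^1u^1)=-u^1\,\K_{12}u^2\\[2pt]
\partial_tu^2+\diver_x(v^2u^2)=u^1\,\K_{12}u^2
\end{array}\right.
\end{equation}
with prescribed boundary data. Although this system conserves mass,
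\textbf{(K)} is necessary for the Lipschitz stability of its disease free
solutions.

\begin{proposition}\label{prop:SI}
Under \textbf{\upshape(V)}, condition \textbf{\upshape(K)} is equivalent to
the following. For every free wave $z$ there is $\mathcal L$ such that, for
all small $\varepsilon>0$, system~\eqref{eq:SI} with the initial and boundary
data of $(z^1,\varepsilon z^2)$ has a non negative solution on $I$ with
$\|u^2(T)\|_{\LL1}\le\mathcal L\,\varepsilon$.
\end{proposition}

By Proposition~\ref{prop:ker}, this stability holds for pointwise contagion
on the line when the two speeds stay apart. It fails for pointwise contagion
in the plane, and for contagion within a cohort in a purely age structured
model.

\subsection{Cyclic Competition among Size Structured Types}

Let $a\in\R_+$ be size, $y\in\R^n$ position, and let $h$ be taken modulo $3$.
Individuals of type $h+1$ switch to type $h$ upon meeting individuals of type
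$h$ of their own size:
\[
\left\{\begin{array}{l}
\partial_tu^h+\partial_a(c_hu^h)+\diver_y(V_hu^h)
=-\mu_hu^h+u^{h+1}\K u^h-u^h\K u^{h-1}\\[2pt]
u^h(t,0,y)=\int_{\R_+}b_h(a,y)\,u^h(t,a,y)\dd a ,
\end{array}\right.
\]
where $\K f(a,y)=\int\rho(a,y,y')f(a,y')\dd y'$. For $n=0$ this is plain mass
action. Let $\mu_h,b_h,\rho$ be bounded and non negative, and
$V_h\in\CC1\cap\LL\infty$. Let the growth rates $c_h(t,a)>0$ be of class
$\CC1$, bounded together with their derivatives, with $\inf|c_j-c_l|>0$ for
$j\neq l$. Then \textbf{(G)} and \textbf{(G+)} hold with
$\PP=\{(j,l)\colon j\ne l\}$. Since the quadratic terms add up to zero,
\textbf{(M)} holds as well. Thus every non negative $\LL1$ datum yields a
unique global solution, and the dependence on the datum is locally Lipschitz.

\section{Analytic Proofs}\label{sec:proofs}

\subsection{The Scalar Case}

Fix a species and drop its index. By \textbf{(V)}, a characteristic issuing
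from a point of $\X$ exists up to time $T$ and lies in the interior of $\X$
at all later times. Let $\Sigma$ be the union of $\{0\}\times\mathring\X$ and
of the products of $]0,T[$ with the relative interiors of the faces of $\X$.
Set $\omega=1$ on the first piece. For $\sigma=(s,\xi)\in\Sigma$ and $t\ge s$,
let $X(t;\sigma)$ be the characteristic through $\sigma$ and
\[
J(t,\sigma)=\omega(\sigma)\,
\exp\int_s^t\diver_xv\bigl(t',X(t';\sigma)\bigr)\dd t' .
\]
The map $(t,\sigma)\mapsto(t,X(t;\sigma))$ is a $\CC1$ diffeomorphism of
$\{s<t<T\}$ onto an open set, with Jacobian $J$ by Liouville's formula;
compare~\cite[Lemma~4.1]{CGMR}. The characteristics not starting on $\Sigma$
start on finitely many manifolds of dimension at most $d-1$, so at each time
they fill a null set. Hence, for $f\ge0$,
\begin{equation}\label{eq:cv}
\int_\X f\dd x=\int_{\Sigma\cap\{s\le t\}}
f\bigl(X(t;\sigma)\bigr)\,J(t,\sigma)\dd\sigma .
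\end{equation}

\begin{lemma}\label{lem:lin}
Let $u_o$, $G$ and $\omega b$ be given integrable functions on $\X$,
$[0,\tau]\times\X$ and $[0,\tau]\times\partial\X$. Let $\bar u$ be the
function on $\Sigma$ equal to $u_o$ at time $0$ and to $b$ on the faces.
There is exactly one $u\in\CC0([0,\tau];\LL1)$ satisfying~\eqref{eq:ent},
namely
\begin{equation}\label{eq:rep}
J(t,\sigma)\,u\bigl(t,X(t;\sigma)\bigr)=\omega(\sigma)\,\bar u(\sigma)
+\int_s^tJ(t',\sigma)\,G\bigl(t',X(t';\sigma)\bigr)\dd t' .
\end{equation}
\end{lemma}

\begin{proof}
Define $u$ by~\eqref{eq:rep}. By~\eqref{eq:cv}, $\sup_t\norm{u(t)}$ is at
most the sum of the $\LL1$ norms of $u_o$, $\omega b$ and $G$. If $\bar u$
and $G$ are continuous and compactly supported, in $\Sigma$ and in the open
set above, then $u$ is continuous with compact support. By density,
$u\in\CC0([0,\tau];\LL1)$ in general.

For a.e.\ $\sigma$, the function $t\mapsto J\,(u-c)$ is absolutely continuous
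with derivative $J\,(G-c\diver_xv)$. By the chain rule, the first line
of~\eqref{eq:ent} equals
\begin{equation}\label{eq:line}
-\int_\Sigma\omega\,(\bar u-c)^\pm\varphi\dd\sigma .
\end{equation}
Since $\omega\le\norm{v}_{\LL\infty}$ on the faces, \eqref{eq:ent} follows.

Conversely, let $u$ satisfy~\eqref{eq:ent}, and let $\varphi$ be supported in
the interior. With the sign $+$ and $c<0$, the left hand side differs from
$\iint[u(\partial_t\varphi+v\cdot\nabla\varphi)+G\varphi]$ by at most
$C_\varphi\iint_{\{u\le c\}}(|u|+|G|)$, which vanishes as $c\to-\infty$.
Argue similarly with the sign $-$ and $c\to+\infty$. Then $u$ is a
distributional solution, that is, $\partial_t(Ju)=JG$ in the variables
$(t,\sigma)$. So~\eqref{eq:rep} and~\eqref{eq:line} hold with some function
$\tilde u$ in place of $\bar u$, with $\omega\tilde u$ integrable. Now
\eqref{eq:ent} gives
$\omega(\tilde u-c)^\pm\le\max\{1,\norm v_{\LL\infty}\}(\bar u-c)^\pm$ a.e.,
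for all rational $c$. Hence $\tilde u=\bar u$.
\end{proof}

From~\eqref{eq:rep} we also obtain, for $\varphi\in\CC1$ bounded with its
derivatives,
\begin{equation}\label{eq:green}
\frac{\mathrm d}{\mathrm dt}\int_\X u\varphi\dd x
=\int_\X\bigl[u\,(\partial_t\varphi+v\cdot\nabla\varphi)+G\varphi\bigr]\dd x
+\int_{\partial\X}\omega\,b\,\varphi\dd\xi .
\end{equation}

\subsection{The Case of a System}

Write $\Phi=(G^h,\omega^hb^h)_h$, and call \emph{linear solution} with data
$(u_o,\Phi)$ the map whose components are given by~\eqref{eq:rep}. Thus $u$
solves~\eqref{eq:1} if and only if $\Phi=F(\cdot,u)$ is integrable and $u$ is
the linear solution with data $(u_o,\Phi)$.

\begin{lemma}\label{lem:dom}
If $u$ is the linear solution on $[0,\tau]$ with data $(u_o,\Phi)$, there is
a free wave $z$ with $|u|\le z$ on $[0,\tau]$ and
$[z]=\norm{u_o}+\int_0^\tau\norm{\Phi(t)}\dd t$.
\end{lemma}

\begin{proof}
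For each species, let $Jz$ have the constant value
$\omega|\bar u|+\int_s^\tau J|G|\dd t$ along $X(\cdot;\sigma)$ if $s\le\tau$,
and the value $0$ otherwise. Then use~\eqref{eq:cv} and~\eqref{eq:rep}.
\end{proof}

\begin{lemma}\label{lem:kappa}
Condition \textbf{\upshape(K)} holds if and only if there is $\kappa$ such
that $\int_0^T\B(z,z')\dd t\le\kappa\,[z]\,[z']$ for all free waves $z,z'$.
\end{lemma}

\begin{proof}
If there is no such $\kappa$, by homogeneity we find free waves $z_i,z_i'$ of
mass $2^{-i}$ with $\int_0^T\B(z_i,z_i')\dd t\ge i$. The free wave
$\sum_i(z_i+z_i')$ then violates \textbf{(K)}. The converse is clear.
\end{proof}

In general $\kappa$ does not become small on short time intervals. The
smallness we need comes from fixing one of the two waves.

\begin{lemma}\label{lem:half}
Assume \textbf{\upshape(V)}, \textbf{\upshape(K)} and \textbf{\upshape(G)}.
For every free wave $z$ there are $\rho,\delta>0$, depending on $F$ only
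through $\Lambda$ and the constants $C_R$, with the following property. Let
$u,u'\in\CC0([t_1,t_2];\LL1)$, with $t_2-t_1\le\delta$, satisfy
\[
|u|+|u'|\le z+\zeta,\qquad|u-u'|\le z'
\]
for free waves $\zeta,z'$ with $[\zeta]\le\rho$. Then
$\int_{t_1}^{t_2}\norm{F(t,u(t))-F(t,u'(t))}\dd t\le\frac12[z']$.
\end{lemma}

\begin{proof}
Let $R=[z]+1$ and choose $\rho\le1$ with $C_R\,\kappa\,\rho\le1/8$. Split
$z=z_1+z_2$ into free waves such that $[z_2]\le\rho$ and $z_1$ has bounded,
compactly supported data. By \textbf{(V)} and~\eqref{eq:rep}, $z_1$ is
bounded and compactly supported. So Definition~\ref{def:ker} gives
$\B(z_1(t),w)\le c\norm w$ for all $t$ and $w$, with a constant $c$. By
\textbf{(G)} and Lemma~\ref{lem:kappa}, the integral is at most
$C_R\bigl((1+c)\delta+2\kappa\rho\bigr)[z']$. Choose $\delta$ with
$C_R(1+c)\delta\le1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
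We proceed in four steps.

\medskip\noindent\textbf{Extension of a Solution.}
Let $u$ be a solution on $[0,t_o]$, with $0\le t_o<T$. If $t_o=0$, only the
datum is given. Let $\Phi_o$ equal $F(\cdot,u)$ on $[0,t_o]$ and $0$
afterwards. For an integrable $\Psi$ supported in $[t_o,t_1]$, let $u_\Psi$
be the linear solution with data $(u_o,\Phi_o+\Psi)$, and let
$\mathcal T\Psi$ be the restriction of $F(\cdot,u_\Psi)$ to $[t_o,t_1]$.

By Lemma~\ref{lem:dom}, there is a free wave $z$ with $|u_\Psi|\le z/2$ for
$\Psi=0$. Take $\rho,\delta$ from Lemma~\ref{lem:half} and
$t_1-t_o\le\delta$. If $\Psi,\Psi'$ lie in the closed ball of radius $\rho/2$
of $\LL1$, then Lemma~\ref{lem:dom} and linearity give the assumptions of
Lemma~\ref{lem:half} for $u_\Psi,u_{\Psi'}$, with
$[z']=\norm{\Psi-\Psi'}_{\LL1}$. So $\mathcal T$ is $\frac12$--Lipschitz on
this ball. Moreover, with $R=[z]+1$,
\[
\norm{\mathcal T0}_{\LL1}\le\int_{t_o}^{t_1}
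\bigl(\norm{F(t,0)}+C_R[z]+C_R\,\B(z,z)\bigr)\dd t\le\frac\rho4
\]
if $t_1$ is close to $t_o$. Hence $\mathcal T$ maps the ball into itself. Its
fixed point extends $u$ to $[0,t_1]$.

\medskip\noindent\textbf{Distance between Two Solutions.}
Let $\hat u,\check u$ be solutions on $[0,\tau]$ for $(\hat u_o,\hat F)$ and
$(\check u_o,\check F)$, and set
\begin{align*}
D(t)&=\norm{\hat u_o-\check u_o}
 +\int_0^t\|\hat F(\cdot,\hat u)-\check F(\cdot,\check u)\|\dd t',\\
\varepsilon&=\norm{\hat u_o-\check u_o}
 +\int_0^\tau\|\hat F(\cdot,\check u)-\check F(\cdot,\check u)\|\dd t'.
\end{align*}
The function $D$ is finite and continuous. By Lemma~\ref{lem:dom}, on $[0,t]$
we have $|\hat u-\check u|\le z'$ for a free wave with $[z']=D(t)$. In
particular, $\norm{\hat u(t)-\check u(t)}\le D(t)$.

Suppose that $|\hat u|+|\check u|\le z+\zeta$ with $[\zeta]\le\rho$, where
$\rho,\delta$ correspond to $z$. For $t_1\le t_2\le t_1+\delta$,
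Lemma~\ref{lem:half} gives $D(t_2)\le D(t_1)+\varepsilon+\frac12D(t_2)$.
Since $D(0)\le\varepsilon$, iteration yields
\begin{equation}\label{eq:D}
D(\tau)\le\mathcal L\,\varepsilon,\qquad
\mathcal L=4^{\lceil T/\delta\rceil}.
\end{equation}
By Lemma~\ref{lem:dom} this applies to any two solutions, with $\zeta=0$ and
a suitable $z$. In particular, two solutions of the same problem coincide on
their common interval.

\medskip\noindent\textbf{The Maximal Solution.}
The union $u$ of all solutions with datum $u_o$ is therefore well defined,
and \textbf{(WP.2)} holds. By the first step, its domain is $I$ or some
$[0,T_*[$ with $T_*>0$. In the latter case
\begin{equation}\label{eq:crit2}
\int_0^{T_*}\norm{F(t,u(t))}\dd t=+\infty ,
\end{equation}
for otherwise Lemma~\ref{lem:lin} would provide a solution on $[0,T_*]$. By
\textbf{(G)} with $w'=0$, \eqref{eq:crit2} implies~\eqref{eq:crit}.

\medskip\noindent\textbf{Stability.}
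Choose $z$ with $|u|\le z/2$ on $[0,\tau]$. Let $\rho$ and $\mathcal L$
correspond to $z$, and set $r=\rho/(4\mathcal L)$. Let $(\hat u_o,\hat F)$ be
close to $(u_o,F)$, and let $\hat D$ be the function $D$ of the pair
$\hat u,u$. Then $\hat D(0)\le\rho/4$. If $\hat D(t)\le\rho/2$, then on
$[0,t]$
\begin{equation}\label{eq:near}
|\hat u|\le z/2+\hat\zeta\qquad\text{with}\qquad[\hat\zeta]\le\rho/2,
\end{equation}
and~\eqref{eq:D} improves the bound to $\hat D(t)\le\mathcal Lr=\rho/4$. By
continuity, $\hat D\le\rho/4$ wherever $\hat u$ is defined in $[0,\tau]$.
By~\eqref{eq:crit2}, $\hat u$ exists on $[0,\tau]$, and there it
satisfies~\eqref{eq:near}. The same is true for $\check u$, so
that~\eqref{eq:D} applies to the pair $\hat u,\check u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Let $g^j(w)=|w^j|\sum_l\K_{jl}|w^l|$. Then
\[
\norm{g(w)}=\B(w,w),\qquad
\norm{g(w)-g(w')}\le\B(|w|+|w'|,w-w').
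\]
Let $z$ violate \textbf{(K)}, and prescribe the initial and boundary data of
$\varepsilon z$. Since $g\ge0$, a solution on $[0,\tau]$ satisfies
$u\ge\varepsilon z$ by~\eqref{eq:rep}. Hence
$\varepsilon^2\int_0^\tau\B(z,z)\dd t\le\int_0^\tau\norm{g(u)}\dd t<+\infty$,
which is impossible for $\tau=T$.

If $v$ does not depend on $t$, a bound as in Lemma~\ref{lem:kappa} on some
$[0,\tau]$ would imply one on $I$, by translation in time. So there are free
waves $z_i$ with $[z_i]\le2^{-i}$ and $\int_0^{T/i}\B(z_i,z_i)\dd t\ge i$.
The choice $z=\sum_iz_i$ excludes every $\tau>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pos}]
The map $(t,w)\mapsto F(t,w^+)$ satisfies \textbf{(G)}. Let $\tilde u$ be the
corresponding maximal solution. Along a.e.\ characteristic, $J\tilde u^h$ is
absolutely continuous, starts from a non negative value, and has non negative
derivative a.e.\ where it is negative. So $\tilde u\ge0$, and $\tilde u$
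solves~\eqref{eq:1}. By~\eqref{eq:crit2} it is maximal for~\eqref{eq:1} as
well, whence $\tilde u=u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ker}]
1. We bound the interaction by $2[z]^2/\gamma$. By monotone convergence, we
may take $z$ compactly supported. The difference in~\eqref{eq:trans} has a
fixed sign, by continuity. Let $\Delta(t)$ be the difference of the first
coordinates of a $j$--characteristic and an $l$--characteristic in the
support of $z$. For small $\varepsilon$, uniformly in these curves,
$\dot\Delta$ has that sign and $|\dot\Delta|\ge\gamma/2$ whenever
$|\Delta|\le\varepsilon$. So $\Delta$ crosses $[-\varepsilon,\varepsilon]$ at
most once, and
$\phi_\varepsilon=\chi_{[-\varepsilon,\varepsilon]}/(2\varepsilon)$ satisfies
$\int\phi_\varepsilon(\Delta)\dd t\le2/\gamma$. By~\eqref{eq:cv}
and~\eqref{eq:rep},
\[
\int_0^T\!\!\int\av{z^j}\,\bigl(\phi_\varepsilon*\av{z^l}\bigr)\dd a\dd t
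\le\frac2\gamma\,[z]^2 .
\]
Let $\varepsilon\to0$ and use Fatou's Lemma.

2. Sufficiency follows from item~1. If the measure is admissible,
Lemma~\ref{lem:kappa} applies to the kernel made of $\Lambda_{jl}$ and
$\Lambda_{lj}$ alone. Fix an interior point $(t_o,x_o)$ and a number
$\beta>|v^j-v^l|(t_o,x_o)$. By~\eqref{eq:rep}, for small $r$ there is a free
wave of mass at most $C_dr^d$ whose components $h=j,l$ equal
$\chi_{B(x_o,2r)}$ at time $t_o$. In the variables $t=t_o+rs$, $x=x_o+r\xi$,
they converge in $\LL1_{\rm loc}$ to $\chi_{B(0,2)}(\xi-s\,v^h(t_o,x_o))$ as
$r\to0$. For $0\le s\le1/\beta$, these two balls overlap on at least a unit
ball. Therefore
\[
r^{d+1}\bigl(|B(0,1)|/\beta+o(1)\bigr)\le\kappa\,C_d^2\,r^{2d}.
\]
This forces $d=1$ and a positive lower bound on $\beta$ independent of
$(t_o,x_o)$.

3. After a translation in $x$, the total interaction of the waves with
initial data $f,f'$ is $\int f\,(\mu_T*f')\dd x$. Convolution with a measure
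is bounded from $\LL1$ to $\LL\infty$ if and only if the measure has a
bounded density. Now use Lemma~\ref{lem:kappa}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:SI}]
If \textbf{(K)} holds, apply \textbf{(WP.3)} at the solution $(z^1,0)$,
together with Corollary~\ref{cor:pos}. Conversely, \eqref{eq:green} with
$\varphi=1$ gives $\iint u^1\K_{12}u^2\le\mathcal L\varepsilon$. Hence
$u^1\to z^1$ in $\CC0(I;\LL1)$ as $\varepsilon\to0$. Since
$u^2\ge\varepsilon z^2$, we also have $\iint u^1\K_{12}z^2\le\mathcal L$.
Fatou's Lemma along a subsequence yields
$\int_0^T\B(z,z)\dd t=2\iint z^1\K_{12}z^2\le2\mathcal L$.
\end{proof}

\subsection{Global Existence}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
By Proposition~\ref{prop:ker}, Theorem~\ref{thm:main} and
Corollary~\ref{cor:pos} apply. Let $u\ge0$ be defined on $[0,\tau]$, with
sources $G^h$ and boundary values $b^h$, and set $S=\sum_hG^h$. The constants
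below do not depend on $\tau$, and depend on $u_o$ only through
$\norm{u_o}$.

By~\eqref{eq:green} with $\varphi=1$, \textbf{(M)} and Gronwall's Lemma,
$\norm{u(t)}\le R$ for a constant $R$. If $\PP=\emptyset$, this concludes the
proof. In general, \textbf{(M)} now bounds the integrals of $S^+$ and of the
inflows. The mass balance and $u\ge0$ then bound the integral of $S^-$, so
that
\begin{equation}\label{eq:S}
\mathcal S:=\int_0^\tau\!\!\int_\X|S|\dd x\dd t
+\sum_h\int_0^\tau\!\!\int_{\partial\X}\omega^hb^h\dd\xi\dd t\le C .
\end{equation}

\medskip\noindent\textbf{A Weighted Interaction Estimate.}
For $\lambda>0$ define
\begin{gather*}
N(t,a)=\sum_h\int_{\{x_1<a\}}u^h\dd x,\qquad E=e^{-\lambda N},\\
\mathcal D(t,a)=\frac12\sum_{j,l}\iint
\bigl(v_1^j(t,a,y)-v_1^l(t,a,y')\bigr)^2u^j(t,a,y)\,u^l(t,a,y')\dd y\dd y' .
\end{gather*}
Let $V$ and $A$ bound all the $|v_1^h|$ and
$|\partial_tv_1^h+v^h\cdot\nabla v_1^h|$, respectively. We claim that every
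non negative linear solution with $\norm{u(t)}\le R$ satisfies
\begin{equation}\label{eq:bony}
\lambda\int_0^\tau\!\!\int E\,\mathcal D\dd a\dd t
\le V\int_0^\tau\!\!\int_\X E\sum_h|G^h|\dd x\dd t
+(2V+AT)R+V(1+\lambda R)\,\mathcal S .
\end{equation}

Assume first that $u$ is bounded and compactly supported, and put
$M_i=\sum_h\av{(v_1^h)^i\,u^h}$ for $i=0,1,2$. Then $N$ is continuous and,
by~\eqref{eq:green},
\[
\partial_aN=M_0,\qquad\partial_tN=-M_1+\Theta,\qquad
\Theta=\int_{\{x_1<a\}}S\dd x
+\sum_h\int_{\partial\X\cap\{\xi_1<a\}}\omega^hb^h\dd\xi .
\]
Note that $\int_0^\tau\sup_a|\Theta|\dd t\le\mathcal S$. The function
$\varphi=v_1^hE$ is continuous and has first derivatives in $\LL1$ on bounded
sets. Approximating it locally uniformly and in $\mathbf W^{1,1}$, and using
that $u$ is bounded, we may insert it in~\eqref{eq:green}. Summing over $h$,
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int E\,M_1\dd a
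={}&\sum_h\int_\X E\,\bigl[(\partial_tv_1^h+v^h\cdot\nabla v_1^h)\,u^h
+v_1^hG^h\bigr]\dd x+\sum_h\int_{\partial\X}E\,v_1^h\,\omega^hb^h\dd\xi\\
&-\lambda\int E\,\bigl(M_0M_2-M_1^2+M_1\Theta\bigr)\dd a .
\end{align*}
Here $M_0M_2-M_1^2=\mathcal D$, $0<E\le1$ and $\int|M_1|\dd a\le VR$.
Integration in time gives~\eqref{eq:bony}.

In general, for each species retain only the characteristics with
$|\sigma|\le\nu$ and $\omega\bar u+\int_s^\tau J|G|\dd t\le\nu$. Set the
solution and its data to zero on the others. By~\eqref{eq:rep} we obtain
bounded, compactly supported, non negative linear solutions, which increase
to $u$ as $\nu\to+\infty$. Inequality~\eqref{eq:bony} passes to the limit, by
Fatou's Lemma on the left and dominated convergence on the right.

\medskip\noindent\textbf{Choice of the Weight.}
Let $\mathcal I=\sum_{(j,l)\in\PP}\av{u^j}\av{u^l}$. By Lemma~\ref{lem:dom}
and \textbf{(K)}, $\mathcal I$ is integrable up to time $\tau$.
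Transversality gives $\mathcal D\ge\gamma^2\mathcal I/2$. Since
$\sum_h|G^h|=S+2\sum_h(G^h)^-$, assumption \textbf{(G+)} gives
\[
\sum_h\av{|G^h|}\le\av{|S|}+2C_R\sum_h\av{u^h}+2C_R\,\mathcal I .
\]
Choose $\lambda$ so that $\lambda\gamma^2/2=2VC_R+1$. Then~\eqref{eq:S}
and~\eqref{eq:bony} yield $\iint E\,\mathcal I\le C$. As
$E\ge e^{-\lambda R}$, we get $\int_0^\tau\B(u,u)\dd t\le Ce^{\lambda R}$.
This excludes~\eqref{eq:crit}.
\end{proof}

\subsection{The Blow Up Example}

\begin{lemma}\label{lem:ric}
Let $Y\ge0$ be absolutely continuous on $[0,t]$, with $Y'\ge f-Y^2$ and
$f\ge0$. If $t\int_0^tf\ge\eta$ for some $\eta\in[0,1]$, then
$t\,Y(t)\ge\eta/3$.
\end{lemma}

\begin{proof}
Let $q=t\max Y$. Integration gives $q+q^2\ge\eta$, so $q\ge\eta/2$. Using
$Y'\ge-Y^2$ after the time of the maximum, we get
$t\,Y(t)\ge q/(1+q)\ge\eta/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blow}]
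The unknowns form two families of eight species, with a subscript $p$ read
modulo $2$. With $H=10^5$, they solve
\begin{equation}\label{eq:sys}
\left\{\begin{aligned}
(\partial_t\pm\partial_x)U_p^\pm
 &=(U_p^\mp)^2-(U_p^\pm)^2-H\,W_pU_p^\pm+\tfrac12Z_{p+1}^2\\
\partial_tW_p&=H\,W_p(U_p^++U_p^-)-W_pZ_p+2\alpha_p^+\alpha_p^-\\
\partial_tZ_p&=W_pZ_p-Z_p^2+2\beta_p^+\beta_p^-\\
(\partial_t\pm\partial_x)\alpha_p^\pm&=-\alpha_p^+\alpha_p^-\\
(\partial_t\pm\partial_x)\beta_p^\pm&=-\beta_p^+\beta_p^- .
\end{aligned}\right.
\end{equation}
The right hand sides add up to zero and satisfy the stated lower bound.

The mechanism is the following. Mass stored in $W_p$ is ignited by a seed of
$Z_p$ and released as $U_{p+1}^\pm$. Carleman's collision
term~\cite{Carleman} keeps turning it back, until a seed of $W_{p+1}$, placed
on a much shorter interval, has captured almost all of it. The species
$\alpha^\pm,\beta^\pm$ only serve to deposit the seeds.

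\medskip\noindent\textbf{The Datum.}
Let $\ell_0$ be a small absolute constant. For $p\in\mathbb N$ set
\[
\ell_{p+1}=\ell_p^4,\qquad t_p=-\sqrt{\ell_p},\qquad
E_p=\left]2\ell_p,4\ell_p\right[ .
\]
We assign the datum at time $t_0$ and show that there is no non negative
solution on $[t_0,0]$. The square
\[
Q_p(x_o,\lambda)=\{(t,x)\colon|x-x_o|+|t-t_p-\lambda|<\lambda\}
\]
is the intersection of the strips $\{|x-x_o\mp(t-t_p-\lambda)|<\lambda\}$,
which travel with speeds $\pm1$. For every \emph{stage} $p\in\mathbb N$,
assign the strips of $Q_p(3\ell_p,2\ell_p)$ to $\beta_p^\pm$, and those of
$Q_p(3\ell_{p+1},\ell_{p+1})$ to $\alpha_{p+1}^\pm$. At time $t_0$, let each
of these eight species be the characteristic function of the union of its
strips. Let $W_0=\chi_{E_0}/(2\ell_0)$, and let the other species vanish.
This datum is bounded and compactly supported.

Suppose that a non negative solution exists on $[t_0,0]$. By
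Lemma~\ref{lem:lin}, each species is absolutely continuous and satisfies its
equation along almost all its characteristics. Pointwise statements below
hold almost everywhere, and $C$ denotes absolute constants.

\medskip\noindent\textbf{The Seeds.}
The species $\alpha_p^\pm,\beta_p^\pm$ vanish outside their strips and are at
most $1$. Each of their characteristics spends a time at most $4\ell_0$ in
the strips of the partner species, so they are at least $e^{-4\ell_0}$ on
their own strips. Hence the sources $2\beta_p^+\beta_p^-$ and
$2\alpha_{p+1}^+\alpha_{p+1}^-$ are at least $1$ on their squares of stage
$p$.

Strips of two different stages $p'<p''$ also cross. Since
$|t_{p''}|\le\ell_{p'}^2$, they do so within distance $C\ell_{p'}$ of the
points $(t,x)=(t_{p'}/2,\pm t_{p'}/2)$. These crossings avoid
\[
\Omega_p=[t_0,t_{p+1}]\times\bigl[-\sqrt{\ell_p}/4,\sqrt{\ell_p}/4\bigr],
\]
because they are too far if $p'\le p$ and too late if $p'>p$.

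Consider next the squares that feed $W_{p+1}$ or $Z_{p+1}$. Those of stages
later than $p$ lie in $\{t>t_{p+1}\}$. Those of earlier stages lie in
$\{x>\ell_{p-1}\}$, and so does $E_0$ if $p\ge1$; note that
$\ell_{p-1}>\sqrt{\ell_p}$. So only $Q_p(3\ell_{p+1},\ell_{p+1})$ meets
$\Omega_p$, and its projection on the $x$ axis is $E_{p+1}$. By Gronwall's
Lemma at fixed $x$,
\begin{equation}\label{eq:clean}
\text{in }\Omega_p\colon\qquad Z_{p+1}=0,\qquad
W_{p+1}=0\ \text{ for }x\notin E_{p+1},\qquad\partial_tW_{p+1}\ge0 .
\end{equation}

We claim that, for $M\in[3/4,1]$,
\begin{equation}\label{eq:claim}
\int_{E_p}W_p(t_p,x)\dd x\ge M\quad\Longrightarrow\quad
\int_{E_{p+1}}W_{p+1}(t_{p+1},x)\dd x\ge M-\frac C{|\ln\ell_p|}.
\end{equation}
To prove it, measure time from $t_p$ and write $\ell=\ell_p$, $L=|\ln\ell|$
and $\theta=\ell^{3/4}$.

\medskip\noindent\textbf{Release.}
In this step $W=W_p$ and $Z=Z_p$. Choose $w$ with $0\le w\le W(0,\cdot)$ and
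$\int_{E_p}w=M$. Fix $x\in E_p$ and let
$\mathcal E=\int_0^\theta Z^2\dd t$. We show that
\begin{equation}\label{eq:rel}
\frac\theta4\,(w-\mathcal E)\le4\sqrt{\theta w}+2L .
\end{equation}
We may assume $\mathcal E<w$. During $[0,4\ell]$, the point $x$ lies in
$Q_p(3\ell,2\ell)$ for a time at least $2\ell$. Lemma~\ref{lem:ric}, with
$\eta=8\ell^2$, gives $Z(4\ell)\ge2\ell/3$, and $Z$ stays positive
afterwards. Since $\partial_t(W+Z)\ge-Z^2$, on $[4\ell,\theta]$ we have
\[
\partial_t\ln Z\ge W-Z\ge w-\mathcal E-2Z .
\]
Moreover $\int_0^\theta Z\dd t\le\sqrt{\theta w}$, and
$Z(t')^2\le2w/\theta$ for some $t'\in[\theta/2,\theta]$. Integrating over
$[4\ell,t']$, whose length is at least $\theta/4$, we find
\[
\frac\theta4\,(w-\mathcal E)\le\ln\sqrt{2\theta w}
+\ln\frac3{2\theta\ell}+2\sqrt{\theta w},
\]
which implies~\eqref{eq:rel}. Now integrate~\eqref{eq:rel} over $E_p$. Since
$\int_{E_p}\sqrt w\le\sqrt{2\ell}$,
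\begin{equation}\label{eq:emit}
\int_0^\theta\!\!\int_{E_p}Z_p^2\dd x\dd t\ge M':=M-C\ell^{1/8}\ge\frac12 .
\end{equation}

\medskip\noindent\textbf{Capture.}
In this step $W=W_{p+1}$ and $U^\pm=U_{p+1}^\pm$. Set
\[
P(t)=\int_{E_{p+1}}W(t,x)\dd x,\qquad\mu(t)=\bigl(M'-P(t)\bigr)^+ .
\]
Let $2\theta\le t\le\sqrt\ell/5$ and $x\in E_{p+1}$. The triangle with
vertices $(t,x)$ and $(0,x\pm t)$ lies in $\Omega_p$ and contains
$[0,\theta]\times E_p$. Add the equations for $U^+$ and $U^-$ and integrate
over it. The source $Z_p^2$ contributes at least $M'$ by~\eqref{eq:emit}. The
sink $HW(U^++U^-)$ removes at most $P(t)$ by~\eqref{eq:clean}. Hence
\[
2\int_0^tU^+(s,x+t-s)\dd s+2\int_0^tU^-(s,x-t+s)\dd s\ge\mu(t).
\]
Suppose that the first integral is at least $\mu(t)/4$, the other case being
symmetric. Evaluate all functions along $s\mapsto(s,x+t-s)$, which is a
characteristic of $U^-$. The function $Y=U^-\exp\bigl(H\int_0^sW\bigr)$
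satisfies $Y'\ge(U^+)^2-Y^2$. By the Cauchy--Schwarz inequality,
$t\int_0^t(U^+)^2\ge\mu(t)^2/16$. By~\eqref{eq:clean}, $\int_0^tW\le P(t)$.
Thus, in both cases, Lemma~\ref{lem:ric} gives
\[
(U^++U^-)(t,x)\ge\frac{e^{-HP(t)}\,\mu(t)^2}{48\,t}.
\]
Insert this in the equation for $W$ and integrate over $E_{p+1}$. In the
variable $\varsigma=\ln\bigl(t/(2\theta)\bigr)$, whose range contains
$[0,L/5]$, we obtain
\[
\frac{\mathrm dP}{\mathrm d\varsigma}\ge\frac H{48}\,P\,e^{-HP}\mu^2 .
\]
At $\varsigma=0$, $P$ is at least the area of
$Q_p(3\ell_{p+1},\ell_{p+1})$, so $P\ge\ell^8=e^{-8L}$. While $P\le1/H$ we
have $\mu^2\ge1/5$, whence $\mathrm dP/\mathrm d\varsigma\ge100\,P$.
Therefore $P\ge1/H$ for $\varsigma\ge L/10$. From then on, while $\mu>0$ we
have $P\le1$, whence
$\mathrm d\mu/\mathrm d\varsigma\le-e^{-H}\mu^2/48$. So
$\mu\le480\,e^H/L$ at $\varsigma=L/5$. By~\eqref{eq:clean}, $P$ does not
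decrease until stage $p+1$ begins. This proves~\eqref{eq:claim}.

\medskip\noindent\textbf{Conclusion.}
Since $|\ln\ell_p|=4^p\,|\ln\ell_0|$, the losses in~\eqref{eq:claim} add up
to less than $1/4$ if $\ell_0$ is small. By induction,
$\int_{E_p}W_p(t_p,x)\dd x\ge3/4$ for all $p$. As $t_p\to0$ and
$|E_p|\to0$, this contradicts the continuity in $\LL1$ at $t=0$.

Finally, integration along characteristics gives a unique local bounded
solution to~\eqref{eq:sys}. It is non negative, compactly supported, and can
be continued as long as it stays bounded. By Lemma~\ref{lem:lin} it is a
solution in the sense of Definition~\ref{def:sol}. Hence it blows up within a
time $\sqrt{\ell_0}\le1$.
\end{proof}

\end{document}
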